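\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}

\newcommand{\npmatrix}[1]{\left(\begin{matrix} #1 \end{matrix}\right)}
\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\cpr}{cpr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newenvironment{proof}{\textbf{Proof.}}{\qquad $\Box$ \bigskip}
\newenvironment{proofof}[1]{\textbf{Proof of Theorem \ref{#1}.}}{\qquad $\Box$ \bigskip}

\begin{document}

\title{Nonzero spectra of symmetric nonnegative matrices: quadratically many zeros and complete positivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Johnson, Laffey and Loewy proved that if $r$ numbers form the nonzero spectrum of a symmetric nonnegative matrix, then the matrix can be taken of order $r(r+1)/2$. We prove that this bound is sharp up to a constant factor, even for spectra of positive $r\times r$ matrices. We also show that every doubly nonnegative matrix $C$ is encoded by a list which is the nonzero spectrum of a symmetric nonnegative matrix if and only if $C$ is completely positive. The least order of such a matrix determines the cp-rank of $C$.

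\medskip
{\bf Mathematics Subject Classification:} 15B48, 15A18, 15A29, 05C50
\end{abstract}

\section{Introduction}

The nonzero eigenvalues of nonnegative matrices are far better understood than their full spectra. Boyle and Handelman \cite{BH} showed that a primitive matrix is subject only to the obvious spectral restrictions, provided that any number of zero eigenvalues is allowed. Laffey \cite{L} made this constructive for lists with positive power sums. Laffey, Loewy and \v Smigoc \cite{LLS} deduced that, for a positive matrix $A$ and all large $N$, the series $1-\det(I-tA)^{1/N}$ has positive coefficients.

For symmetric matrices two basic questions have remained open. Which lists are nonzero spectra, and how many zeros can a list need? Johnson, Laffey and Loewy \cite{JLL} proved in 1996 that order $r(r+1)/2$ suffices for $r$ nonzero eigenvalues whenever some order does. In 2018 Laffey and \v Smigoc \cite{LS2} reported that this bound is believed not to be tight, and that no list was known to need three or more zeros.

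We determine the order of magnitude in the second question: there are lists of $r$ numbers that need more than $r^2/4200-r$ zeros. On the first question, we show that any answer would include a characterization of the completely positive matrices. Similarly, a solution of the symmetric inverse eigenvalue problem would determine the cp-rank of every matrix.

Both results come from lists that are close to the spectrum of a disjoint union of odd cycles. We describe, to first order, every symmetric nonnegative matrix having such a list as its nonzero spectrum. Vertices outside the cycles can couple eigenvalues of different cycles more strongly than edges can, and this allows us to count those vertices from the spectrum.

\section{Short overview of the SNIEP}

The \emph{symmetric nonnegative inverse eigenvalue problem (SNIEP)} asks which lists of $n$ real numbers are spectra of symmetric entrywise nonnegative $n\times n$ matrices. We refer to \cite{JMPP} for a survey. The \emph{nonzero spectrum} of a matrix is the list of its nonzero eigenvalues, with multiplicities.

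\begin{definition}
For a list $\sigma$ of nonzero real numbers, $\nu(\sigma)$ is the least order of a symmetric nonnegative matrix with nonzero spectrum $\sigma$. If there is no such matrix, then $\nu(\sigma)=\infty$.
\end{definition}

\begin{theorem}[\cite{JLL}]\label{JLL}
If $\sigma$ has $r$ elements and $\nu(\sigma)<\infty$, then $\nu(\sigma)\le r(r+1)/2$.
\end{theorem}

This theorem gave the first proof that the symmetric and the real inverse eigenvalue problems differ. Laffey and \v Smigoc \cite{LS1} showed that one added zero can make a list symmetrically realizable. The real problem is known to be NP-hard \cite{BC}.

We will use two standard facts. A nonnegative matrix is cospectral with a nonnegative matrix having constant row sums \cite{J}. Adding $s/n$ to every entry of the latter gives the first fact.

\begin{lemma}\label{raise}
If $(\rho,x_2,\ldots,x_n)$ is the spectrum of a nonnegative matrix with Perron eigenvalue $\rho$, and $s>0$, then $(\rho+s,x_2,\ldots,x_n)$ is the spectrum of a positive matrix.
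\end{lemma}

The second holds because the symmetric nonnegative matrices of a given order, with spectral radius at most a given number, form a compact set.

\begin{lemma}\label{closed}
If lists $\sigma_i$ of $r$ nonzero numbers converge to a list whose nonzero part is $\sigma$, then $\nu(\sigma)\le\liminf\nu(\sigma_i)$.
\end{lemma}

A symmetric matrix $C$ is \emph{doubly nonnegative} if it is nonnegative and positive semidefinite. It is \emph{completely positive} if $C=\sum_{z=1}^m c_zc_z^T$ for some nonnegative vectors $c_z$. The least such $m$ is the \emph{cp-rank} $\cpr(C)$, and we put $\cpr(C)=\infty$ when there is no such sum. In every order $k\ge5$ there are doubly nonnegative matrices that are not completely positive \cite{BS}.

\section{Nonzero spectra of symmetric nonnegative matrices}

Our first main result shows that Theorem \ref{JLL} has the right order of growth.

\begin{theorem}\label{main}
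For every $r\ge40$ there is a nonempty open set of lists $\sigma\in\R^r$ such that $\sigma$ is the spectrum of a positive $r\times r$ matrix and
$$\frac{r^2}{4200}<\nu(\sigma)\le\frac{r(r+1)}2.$$
In particular, there are such lists consisting of distinct nonzero integers.
\end{theorem}

The second computes $\nu$ exactly on a family of lists indexed by the doubly nonnegative matrices.

\begin{theorem}\label{cp}
Let $C$ be a doubly nonnegative $k\times k$ matrix, $k\ge2$, and let $g=2k(k-1)+7$. There is a real list $\sigma$ that is the nonzero spectrum of a positive matrix of order $(g+1)k$ and satisfies
$$\nu(\sigma)=gk+\cpr(C).$$
If $C$ is nonsingular, then $\sigma$ has exactly $(g+1)k$ elements.
\end{theorem}

\begin{example}
Take a connected triangle-free graph with $k$ vertices and $k+t$ edges, $t\ge0$. Let $C=I+\sum(e_a+e_b)(e_a+e_b)^T$, the sum being over the edges $ab$. Then $\cpr(C)=k+t$ by \cite{DJL}, so the corresponding list needs exactly $t$ zeros. Thus every number of zeros occurs.
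\end{example}

We deduce Theorem \ref{main} from the following statement, which is proved in Section \ref{many}. Theorem \ref{cp} is proved in Section \ref{cpsec}.

\begin{theorem}\label{hept}
For every $k\ge2$ there is a list $\sigma$ which is the nonzero spectrum both of a nonnegative matrix of order $10k$ and of an irreducible symmetric nonnegative matrix of order $2k^2+5k$, and for which
$$\nu(\sigma)\ge 7k+\frac{k(k-1)}{42}.$$
\end{theorem}

\begin{proofof}{main}
Let $k=\lfloor r/10\rfloor$, so that $10k\le r\le2k^2+5k$. The list $\sigma$ of Theorem \ref{hept} has $\nu(\sigma)\ge(k+1)^2/42>r^2/4200$. Extend it by zeros to length $r$, add $s>0$ to its Perron eigenvalue, and call the result $\sigma_s$.

By Lemma \ref{raise}, $\sigma_s$ is the spectrum of a positive matrix. So is every nearby real list, as we see by perturbing the diagonal of a real triangular form. Let $A$ be the symmetric matrix in Theorem \ref{hept} and let $v$ be its unit Perron vector. Then $A+svv^T$ is positive, and it stays positive when its eigenvalues are moved slightly with the eigenvectors fixed. Hence $\nu$ is finite on all lists of nonzero numbers near $\sigma_s$.

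If $s$ and the neighbourhood are small, Lemma \ref{closed} gives the lower bound and Theorem \ref{JLL} the upper bound. An integer list is obtained by scaling a rational one.
\end{proofof}

\section{Odd cycles}

The graph of a symmetric matrix has an edge for each nonzero entry. We write $A[V,W]$ for a submatrix, and $A[V]=A[V,V]$. Norms are Euclidean norms and operator norms.

Fix $g=2h+1\ge7$ with $g\equiv3\pmod 4$. Let $P$ be the adjacency matrix of the cycle on $\mathbb{Z}/g\mathbb{Z}$. Its eigenvalues are
$$\lambda_j=2\cos\theta_j,\qquad\theta_j=2\pi j/g,\qquad j=0,1,\ldots,h,$$
with multiplicities $d_0=1$ and $d_j=2$ for $j\ge1$. The numbers $|\lambda_j|$ are distinct and nonzero. Put $u_j(i)=(\cos i\theta_j,\sin i\theta_j)^T$. Let $U_0$ be the column with all entries $1/\sqrt g$, and for $j\ge1$ let $U_j$ have rows $\sqrt{2/g}\,u_j(i)^T$. The columns of $U_j$ are an orthonormal basis of the eigenspace of $\lambda_j$.

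A \emph{weighted cycle} is a symmetric nonnegative matrix whose graph is a cycle. If its order is odd, its determinant is twice the product of its edge weights. A weighted cycle with the graph of $P$ equals $\Gamma P\Gamma$ for a unique positive diagonal matrix $\Gamma$, which depends continuously on the weights.

\begin{definition}
A vector $f=\xi e_{i-1}+\eta e_{i+1}\in\R^g$ is called a \emph{fork}. We put
$$p(f)=\xi+\eta,\qquad q(f)=|\xi-\eta|,\qquad v_j(f)=\xi u_j(i-1)+\eta u_j(i+1).$$
\end{definition}

\begin{lemma}\label{fork}
Every fork satisfies $f^TP^{-1}f=-\frac12q(f)^2$. If $f\ge0$ and $j\ge1$, then
$$\|v_j(f)\|\le\kappa_jp(f)+(1-\kappa_j)q(f),\qquad\text{where }\kappa_j=|\lambda_j|/2<1.$$
\end{lemma}

\begin{proof}
Let $S$ be the cyclic shift. Then $P=S+S^{-1}$ and $P^{-1}=\frac12\sum_{t=0}^{g-1}(-1)^tS^{2t+1}$. Since $h$ is odd, $P^{-1}$ has entries $-\frac12$ on the diagonal and $\frac12$ at cyclic distance two. This proves the identity.

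A nonnegative fork is $q(f)e_{i\pm1}+\frac12(p(f)-q(f))(e_{i-1}+e_{i+1})$. Since $u_j(i-1)+u_j(i+1)=\lambda_ju_j(i)$, the inequality follows.
\end{proof}

For real $\alpha$ and $\beta$ we define
$$\tau_j(\alpha,\beta)=\frac{d_j}g\Big(\alpha\lambda_j+\frac\beta{\lambda_j}\Big).$$
Any two of these linear forms are independent, and Lemma \ref{fork} gives
\begin{equation}\label{sumtau}
\sum_{j=0}^h\tau_j(\alpha,\beta)=\frac\beta g\trace P^{-1}=-\frac\beta2.
\end{equation}

\begin{lemma}\label{vander}
If $\sum_jt_j\lambda_j^{m-1}=0$ for $m=3,5,\ldots,g-2$, then there are $\alpha,\beta$ with $t_j=\tau_j(\alpha,\beta)$ for all $j$.
\end{lemma}

\begin{proof}
These $h-1$ equations in $h+1$ unknowns are independent, by the Vandermonde determinant. The vectors $(\tau_j(\alpha,\beta))_j$ solve them, because $\trace P^m=0$ for odd $m$ with $1\le m<g$.
\end{proof}

\begin{lemma}\label{design}
Let $\alpha\in\R$, and for $0\le j\le h$ let $\Theta_j$ be a symmetric $d_j\times d_j$ matrix of trace $\tau_j(\alpha,0)$. There is a real symmetric matrix $H$, supported on the edges of the cycle, with $U_j^THU_j=\Theta_j$ for all $j$.
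\end{lemma}

\begin{proof}
Let $H$ have weight $w_i$ on the edge $\{i,i+1\}$. Then $U_j^THU_j$ has trace $\tau_j(\sum_iw_i,0)$. For $j\ge1$ its traceless part is
$$\frac2g\sum_iw_i\npmatrix{\cos(2i+1)\theta_j&\sin(2i+1)\theta_j\\ \sin(2i+1)\theta_j&-\cos(2i+1)\theta_j}.$$
So we are prescribing the Fourier coefficients of $w$ at $0,\pm2,\ldots,\pm2h$, and these are all the residues modulo $g$, each taken once.
\end{proof}

We also need a standard perturbation lemma. Eigenvalues are listed in decreasing order.

\begin{lemma}\label{pert}
Let symmetric matrices $A=\npmatrix{K&E\\E^T&B}$ converge to $K_*\oplus B_*$, and let $\lambda$ be an eigenvalue of $K_*$ but not of $B_*$. Put $F(x)=K+E(xI-B)^{-1}E^T$. Let $x_i$, $\phi_i$ and $\psi_i$ be the eigenvalues of $A$, $F(\lambda)$ and $K$, respectively, that tend to $\lambda$. Then
\begin{enumerate}
\item[(a)] $x_i-\lambda=(1+o(1))(\phi_i-\lambda)$,
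\item[(b)] $x_i=\psi_i+O(\|E\|^2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
On a small fixed interval about $\lambda$, both $F(x)-K$ and $F'(x)$ are $O(\|E\|^2)$. Hence each eigenvalue $\phi_i(x)$ of $F(x)$ that tends to $\lambda$ has Lipschitz constant $o(1)$, and has a unique fixed point in the interval. The kernels of $xI-A$ and $xI-F(x)$ have equal dimension, so these fixed points are the $x_i$. Both claims follow from $x_i=\phi_i(x_i)$.
\end{proof}

\section{Perturbations of a union of odd cycles}

The indices $a,b$ range over $1,\ldots,k$. Below, $M^j$ denotes a symmetric matrix with $d_j\times d_j$ blocks $M^j_{ab}$; the superscript is an index.

\begin{proposition}\label{structure}
Let $A=A(\eps)$ be symmetric nonnegative $n\times n$ matrices, where $\eps$ runs through a positive sequence tending to $0$. Suppose that $\trace A^m=0$ for all odd $m<g$. Suppose also that $kd_j$ eigenvalues of $A$ are $\lambda_j+O(\eps)$ for each $j$, and that the others are $O(\eps)$.

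Then, along a subsequence, there are matrices $M^0,\ldots,M^h$ and numbers $\alpha_a,\beta_a$ independent of $\eps$, and nonnegative $g\times g$ matrices $D_{ab}$ and nonnegative forks $f_{za}$, $1\le z\le n-gk$, depending on $\eps$, such that:
\begin{enumerate}
\item The eigenvalues of $A$ near $\lambda_j$ are those of $\lambda_jI+\eps M^j$, up to $o(\eps)$.
\item $M^j_{ab}=\lim U_j^T\big(D_{ab}+\lambda_j^{-1}\sum_zf_{za}f_{zb}^T\big)U_j$ for $a\ne b$.
\item $\trace M^j_{aa}=\tau_j(\alpha_a,\beta_a)$ and $\beta_a=\lim\sum_zq(f_{za})^2$.
\end{enumerate}
\end{proposition}

\begin{proof}
We pass to subsequences without comment, and assume that $A\to A_*$. The graphs of $A$ and $A_*$ have no odd closed walk shorter than $g$.

{\bf Step 1:} We determine $A_*$.

The matrix $A_*$ has rank $gk$, its Perron eigenvalue $2$ has multiplicity $k$, and $-2$ is not an eigenvalue. So its graph has $k$ components $V_1,\ldots,V_k$ with Perron eigenvalue $2$, none of them bipartite. A shortest odd cycle in $V_a$ has no chords, and therefore gives a nonsingular principal submatrix $W$ of order at least $g$. Counting ranks, we find that $W$ has order $g$, that $A_*[V_a]$ has rank $g$, and that $A_*$ vanishes on the set $Z$ of remaining vertices.

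Two vertices of a $g$-cycle at distance other than $0$ or $2$ are joined by an odd path of length at most $g-4$, so they have no common neighbour. Write $W=\Gamma P\Gamma$. For $z\in V_a$, the weights of the edges from $z$ to the cycle thus form a vector $\Gamma f$, where $f$ is a fork. Since $A_*[V_a]$ and $W$ have equal rank,
$$0=(A_*)_{zz}=f^TP^{-1}f=-\tfrac12q(f)^2.$$
Hence $\Gamma f$ is a multiple of a column of $W$, and column $z$ of $A_*$ is a positive multiple of the column of a vertex $i$ of the cycle. This divides $V_a$ into classes $V_{a,i}$, and
$$A_*[V_a]=T_aP_aT_a^T.$$
Here $P_a$ is a weighted cycle, and column $i$ of $T_a$ is a unit vector, positive on $V_{a,i}$ and zero elsewhere.

The matrix $\bigoplus P_a$ is cospectral with $k$ copies of $P$. Comparing determinants and traces of squares, we see that its $gk$ edge weights have product $1$ and sum of squares $gk$. By the inequality of arithmetic and geometric means, $P_a=P$ for all $a$.

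For small $\eps$ the graph of $A$ contains that of $A_*$. So, in the graph of $A$, the neighbours in $V_a$ of any vertex lie in $V_{a,i-1}\cup V_{a,i+1}$ for some $i$, and for a vertex of $V_{a,i}$ this holds with the same $i$. In particular, with $K_a=A[V_a]$,
$$W_a:=T_a^TK_aT_a=\Gamma_aP\Gamma_a,\qquad\Gamma_a\to I,$$
where $\Gamma_a$ is diagonal. For $z\in Z$ we obtain nonnegative forks
$$f_{za}=\eps^{-1/2}\,\Gamma_a^{-1}T_a^TA[V_a,z].$$

{\bf Step 2:} We bound the coupling between different components.

Put $E_a=A[V_a,Z]$, $B=A[Z]$ and $\mu_{za}=\|A[V_a,z]\|$. All of these tend to $0$. Let $F(x)$ have blocks
$$F_{ab}(x)=A[V_a,V_b]+E_a(xI-B)^{-1}E_b^T.$$
The matrix $F(2)$ is nonnegative, and by Lemma \ref{pert}(a) it has $k$ eigenvalues $2+O(\eps)$. Let $\delta=\max_{a\ne b}\|F_{ab}(2)\|$, and let $y_a$ be the unit Perron vector of $F_{aa}(2)$. Then $\delta\to0$ and $y_a\to T_aU_0>0$. By Lemma \ref{pert}(b), the matrix $(y_a^TF_{ab}(2)y_b)$ is $2I+O(\eps+\delta^2)$. Its largest off-diagonal entry is at least a positive constant times $\delta$. Hence $\delta=O(\eps)$.

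Since $F_{ab}(2)\ge A[V_a,V_b]+\frac12E_aE_b^T$ entrywise, we conclude that
\begin{equation}\label{weak}
A[V_a,V_b]=O(\eps),\qquad\mu_{za}\mu_{zb}=O(\eps)\qquad(a\ne b).
\end{equation}

{\bf Step 3:} We separate the components.

Let $T$ be $\bigoplus T_a$, extended by zero rows indexed by $Z$. There is a symmetric matrix $A'=A+O(\eps)$ of rank $gk$. As $T^TA'T$ has a bounded inverse, $A'=A'T(T^TA'T)^{-1}T^TA'$, and the same identity holds for $A$ up to $O(\eps)$. Put $N_a=T_aW_a^{-1}T_a^T$ and $B_a=E_a^TN_aE_a$. Using (\ref{weak}), we get
\begin{equation}\label{rank}
\begin{gathered}
K_a=K_aN_aK_a+O(\eps),\qquad E_a=K_aN_aE_a+O(\eps),\\
B=\sum_aB_a+O(\eps).
\end{gathered}
\end{equation}
For $b\ne a$ we have $E_aB_b=(E_aE_b^T)N_bE_b=o(\eps)$. Therefore
$$E_aB=E_aB_a+o(\eps),\qquad\text{where }E_aB_a=(E_aE_a^TN_a)E_a.$$
For fixed $l\ge0$ and fixed $x\ne0$ it follows that
\begin{align}
E_aB^l&=E_aB_a^l+o(\eps),\label{powers}\\
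E_a(xI-B)^{-1}&=(xI-E_aE_a^TN_a)^{-1}E_a+o(\eps)\notag\\
&=E_a(xI-B_a)^{-1}+o(\eps).\notag
\end{align}
Consequently
\begin{align}
F_{ab}(x)&=A[V_a,V_b]+x^{-1}E_aE_b^T+o(\eps)\qquad(a\ne b),\label{off}\\
F_{aa}(x)&=K_a+E_a(xI-B_a)^{-1}E_a^T+o(\eps).\label{on}
\end{align}

{\bf Step 4:} We prove statements 1 and 2.

Fix $j$. Choose an orthonormal basis $Y_a\to T_aU_j$ of the invariant subspace of $F_{aa}(\lambda_j)$ belonging to its eigenvalues near $\lambda_j$, and let $Y=\bigoplus Y_a$. The off-diagonal blocks of $F(\lambda_j)$ are $O(\eps)$. By both parts of Lemma \ref{pert}, the eigenvalues of $A$ near $\lambda_j$ are those of $Y^TF(\lambda_j)Y$, up to $o(\eps)$. So we may define
$$M^j=\lim\eps^{-1}\big(Y^TF(\lambda_j)Y-\lambda_jI\big),$$
and statement 1 holds. Statement 2, with $D_{ab}=\eps^{-1}T_a^TA[V_a,V_b]T_b$, follows from (\ref{weak}), (\ref{off}) and $\Gamma_a\to I$.

{\bf Step 5:} We prove the first part of statement 3.

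Consider
$$A_a=\npmatrix{K_a&E_a\\E_a^T&B_a},\qquad A_a'=\npmatrix{K_a\\E_a^T}N_a\npmatrix{K_a&E_a}.$$
By (\ref{on}) and Lemma \ref{pert}(a), the eigenvalues of $A_a$ near $\lambda_j$ are those of $\lambda_jI+\eps M^j_{aa}$, up to $o(\eps)$. Its other eigenvalues are $O(\eps)$, since $A_a'$ has rank $g$ and $A_a-A_a'=O(\eps)$ by (\ref{rank}). Thus, for odd $m$ with $3\le m<g$,
\begin{equation}\label{oddtrace}
\trace A_a^m=m\eps\sum_j\lambda_j^{m-1}\trace M^j_{aa}+o(\eps).
\end{equation}

We show that the left side is $o(\eps)$. The difference $\trace A_a^m-\trace B_a^m$ is a sum of traces of products of the matrices $K_a$ and $E_aB_a^lE_a^T$. By (\ref{powers}) it is within $o(\eps)$ of
$$\trace A[V_a\cup Z]^m-\trace B^m=0.$$
Let $Z_a$ be the set of $z\in Z$ with $\mu_{za}=\max_b\mu_{zb}$. A term of $\trace B_a^m$ with indices $z_1,\ldots,z_m$ is $O(\prod_i\mu_{z_ia}^2)$. By (\ref{weak}) it is $o(\eps)$ unless all $z_i$ lie in $Z_a$. Also $\mu_{zb}^2=O(\eps)$ for $z\in Z_a$ and $b\ne a$, so $B_a[Z_a]=B[Z_a]+O(\eps)$. Since $B\to0$,
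$$\trace B_a^m=\trace B[Z_a]^m+o(\eps)=o(\eps).$$
Now (\ref{oddtrace}) and Lemma \ref{vander} give $\trace M^j_{aa}=\tau_j(\alpha_a,\beta_a)$ for some $\alpha_a,\beta_a$.

{\bf Step 6:} We identify $\beta_a$.

The matrix $A_a-A_a'=O(\eps)$ annihilates the columns of $T_a$, extended by zeros, and the range of $A_a'$ converges to their span. So its compression to that range is $o(\eps)$. By Lemma \ref{pert}(b), the nonzero eigenvalues of $A_a'$ agree with the corresponding eigenvalues of $A_a$ up to $o(\eps)$. With (\ref{sumtau}) this gives
$$\trace A_a'=-\tfrac12\eps\beta_a+o(\eps).$$

Complete the columns of $T_a$ to an orthonormal basis of $\R^{V_a}$ by $|V_a|-g$ vectors $w$, each supported on one class. Each $\eps^{-1/2}\Gamma_a^{-1}T_a^TK_aw$ is a fork; let $q_w$ be the value of $q$ on it. We compute the trace in this basis, using Lemma \ref{fork} and $\trace W_a=0$:
$$\trace A_a'=-\frac\eps2\Big(\sum_wq_w^2+\sum_{z\in Z}q(f_{za})^2\Big).$$
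Finally we adjoin each $w$ to $Z$ as a new index, with $f_{wa}=q_we_0$ and $f_{wb}=0$ for $b\ne a$. Doing this for all $a$ gives $n-gk$ indices. It completes statement 3 and does not affect statement 2.
\end{proof}

Next we construct the lists to which the proposition will be applied. Let $E$ be a real matrix whose rows are indexed by the vertices $(a,i)$ of $k$ disjoint $g$-cycles. For each column of $E$, join a new vertex to the support of that column. We assume that each new vertex has at most one neighbour on each cycle, and that the resulting graph has no odd cycle shorter than $g$. Put
\begin{equation}\label{model}
\hat A=\npmatrix{K&\sqrt\eps E\\ \sqrt\eps E^T&0},\qquad K=\bigoplus_{a=1}^k(P+\eps H_a),
\end{equation}
where the $H_a$ are symmetric and supported on the edges of the cycle. Let $G=EE^T$, with $g\times g$ blocks $G_{ab}$.

Up to a power of $x$, the characteristic polynomial of $\hat A$ is $\det(xI-K-\eps G/x)$. So the nonzero spectrum depends on $E$ only through $G$. If $G=SG_0S^T$, it is also the nonzero spectrum of
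\begin{equation}\label{companion}
\npmatrix{K&\eps SG_0\\S^T&0}.
\end{equation}

We have $\trace\hat A^m=0$ for odd $m<g$. By Lemma \ref{pert}, the eigenvalues of $\hat A$ near $0$ are $O(\eps)$, and those near $\lambda_j$ are, up to $o(\eps)$, the eigenvalues of $\lambda_jI+\eps\hat M^j$, where
$$\hat M^j_{aa}=U_j^T(H_a+\lambda_j^{-1}G_{aa})U_j,\qquad\hat M^j_{ab}=\lambda_j^{-1}U_j^TG_{ab}U_j\quad(a\ne b).$$

Choose real numbers $\hat\alpha_a$, and put $\hat\beta_a=\trace G_{aa}$ and $\hat\tau_{aj}=\tau_j(\hat\alpha_a,\hat\beta_a)$. Since $G_{aa}$ is diagonal, Lemma \ref{design} lets us take for the $\hat M^j_{aa}$ any symmetric matrices with traces $\hat\tau_{aj}$. We let this choice depend on a positive integer $L$. Each index $j\ge1$ is either \emph{fixed}, meaning that $\hat M^j$ does not depend on $L$, or \emph{spread}, meaning that
$$\hat M^j_{aa}=\diag(\hat\tau_{aj}+\gamma_{aj}L,\,-\gamma_{aj}L)$$
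for given positive integers $\gamma_{aj}$. At least one index $j\ge1$ will be fixed. We denote the nonzero spectrum of $\hat A$ by $\sigma(L,\eps)$.

\begin{definition}
An integer $n$ is \emph{attainable} if for every $L$ there are arbitrarily small $\eps>0$ with $\nu(\sigma(L,\eps))\le n$.
\end{definition}

If $n$ is not attainable, then $\nu(\sigma(L,\eps))>n$ for some $L$ and all small $\eps$. Our task is therefore to bound attainable integers from below.

Let $n$ be attainable. For each $L$, Proposition \ref{structure} provides matrices $M^j$ cospectral with $\hat M^j$. We fix $\eps=\eps(L)$ in the subsequence so that the quantities in statements 2 and 3 are within $1/L$ of their limits. \emph{From now on $O(1)$ and $o(1)$ refer to $L\to\infty$}, along a subsequence where necessary.

Write $p_{za}=p(f_{za})$ and $q_{za}=q(f_{za})$, so that $0\le q_{za}\le p_{za}$. Let $\Delta_{ab}$ be the sum of the entries of $D_{ab}$, and put
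$$X_{ab}=2\Delta_{ab}+\sum_zp_{za}p_{zb}\quad(a\ne b),\qquad Q_{ab}=\sum_zq_{za}q_{zb}.$$
Then $Q_{aa}=\beta_a+o(1)$. For $a\ne b$ and $j\ge1$, statement 2 gives
\begin{gather}
0\le Q_{ab}\le X_{ab}=2gM^0_{ab}+o(1),\label{X}\\
\Big\|\frac{g\lambda_j}2M^j_{ab}-\sum_zv_j(f_{za})v_j(f_{zb})^T\Big\|\le2\kappa_j\Delta_{ab}+o(1).\label{V}
\end{gather}
If $q\le p$, $q'\le p'$ and $0\le\kappa\le1$, then
$$(\kappa p+(1-\kappa)q)(\kappa p'+(1-\kappa)q')\le\kappa pp'+(1-\kappa)qq'.$$
So (\ref{V}) and Lemma \ref{fork} imply
\begin{equation}\label{XQ}
\frac{g|\lambda_j|}2\|M^j_{ab}\|\le\kappa_jX_{ab}+(1-\kappa_j)Q_{ab}+o(1).
\end{equation}

The purpose of a spread index is to make the diagonal blocks visible in the spectrum.

\begin{lemma}\label{spread}
Let $j$ be spread. There is a permutation $\pi_j$ such that $M^j_{aa}$ has eigenvalues $\pm\gamma_{\pi_j(a)j}L+O(1)$.

Let $M^\pm(\gamma)$ be the compression of $M^j$ to the span of those eigenvectors of its diagonal blocks whose eigenvalues are $\pm\gamma L+O(1)$, and define $\hat M^\pm(\gamma)$ in the same way. Then $M^\pm(\gamma)$ and $\hat M^\pm(\gamma)$ have the same eigenvalues up to $o(1)$. In particular, if $\gamma_{\pi_j(a)j}$ occurs only once among $\gamma_{1j},\ldots,\gamma_{kj}$, then
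$$\trace M^j_{aa}=\hat\tau_{\pi_j(a)j}+o(1).$$
\end{lemma}

\begin{proof}
The matrix $M^0$ and the matrix of a fixed index have spectra independent of $L$, so they are bounded. By statement 3 of Proposition \ref{structure}, $\alpha_a$ and $\beta_a$ are bounded, and hence so is $\trace M^j_{aa}$. By (\ref{X}) and (\ref{XQ}), the off-diagonal blocks of $M^j$ are bounded too.

The eigenvalues of the diagonal blocks, taken together, are therefore $\pm\gamma_{aj}L+O(1)$, $1\le a\le k$. The bounded traces force them to pair off as stated. Now write $M^j/L$ in a basis of eigenvectors of its diagonal blocks. It converges to a diagonal matrix, and its off-diagonal entries are $O(1/L)$. By Lemma \ref{pert}(b), the eigenvalues of $M^j$ near $\pm\gamma L$ are those of $M^\pm(\gamma)$ up to $O(1/L)$. The same applies to the cospectral matrix $\hat M^j$.
\end{proof}

\section{Lists that need many zeros}\label{many}

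\begin{proofof}{hept}
Take $g=7$. For every ordered pair $a\ne b$ and each sign, let $E$ have a column with entry $1$ at $(a,0)$ and at $(b,\pm2)$, and zeros elsewhere. There are $2k(k-1)$ columns. A cycle through a new vertex contains at least two new vertices. If it had odd length less than $7$, it would contain an edge between two of the positions $0,2,-2$ of one heptagon, and there is no such edge. So the construction applies.

For small $\eps$, the matrix $\hat A$ is nonnegative and irreducible, of order $2k^2+5k$. Let $S$ consist of the $3k$ standard basis vectors at the positions $0,\pm2$, and let $G_0=S^TGS$. Then (\ref{companion}) is a nonnegative matrix of order $10k$.

Put $\hat\alpha_a=0$. We have $\hat\beta_a=4(k-1)$, so $\hat\tau_{aj}$ does not depend on $a$. Let $c=-\cos2\theta_2=\cos(\pi/7)>0.9$. For $a\ne b$,
$$\hat M^0_{ab}=\frac27,\qquad\hat M^2_{ab}=\diag(\omega,0),\qquad\text{where }\omega=-\frac{8c}{7\lambda_2}>0.$$
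Let the indices $1$ and $3$ be spread, with $\gamma_{aj}=a$. Let the index $2$ be fixed, with $\hat M^2_{aa}=\rho I+\diag(\omega,0)$, where $\rho$ is determined by the trace. It remains to prove that every attainable $n$ satisfies $n-7k\ge k(k-1)/42$.

{\bf Step 1:} We determine $M^0$ and $M^2$.

Lemma \ref{spread} gives $\trace M^j_{aa}=\hat\tau_{aj}+o(1)$ for $j=1,3$. Hence $\alpha_a\to0$ and $\beta_a\to4(k-1)$, and the same formula holds for $j=0,2$.

Each of $\hat M^0$ and $\hat M^2$ is a scalar matrix plus a positive semidefinite matrix of rank one. The same is then true of $M^0$ and $M^2$, with the same scalars. The traces of the diagonal blocks determine the norms of the blocks of the rank one factors. So there are unit vectors $y_a\in\R^2$ such that, for $a\ne b$,
\begin{equation}\label{rankone}
X_{ab}=4+o(1),\qquad\frac{7\lambda_2}2M^2_{ab}=-4c\,y_ay_b^T+o(1).
\end{equation}

Put $t_{za}=y_a^Tv_2(f_{za})$. Since $\kappa_2<\frac12$, Lemma \ref{fork} gives
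$$|t_{za}|\le\tfrac12(p_{za}+q_{za})\le p_{za}.$$
By (\ref{V}) and (\ref{rankone}), $4c\le-\sum_zt_{za}t_{zb}+\Delta_{ab}+o(1)$. We subtract $\frac12X_{ab}$ and sum over ordered pairs:
\begin{equation}\label{gain}
(4c-2)k(k-1)\le\sum_z\Phi_z+o(1),
\end{equation}
where
$$\Phi_z=-\sum_{a\ne b}\big(t_{za}t_{zb}+\tfrac12p_{za}p_{zb}\big).$$

{\bf Step 2:} We bound the contribution of one index $z$.

Choose $a=a(z)$ for which $p_{za}$ is largest, and put
$$\bar t=\sum_{b\ne a}t_{zb},\qquad\bar p=\sum_{b\ne a}p_{zb}\ge|\bar t|,\qquad R_z=\sum_{b\ne a}p_{zb}^2.$$
Then
\begin{align*}
\Phi_z&=-2t_{za}\bar t-\bar t^{\,2}+\sum_{b\ne a}t_{zb}^2-p_{za}\bar p-\tfrac12\bar p^{\,2}+\tfrac12R_z\\
&\le q_{za}|\bar t|-\tfrac32\bar t^{\,2}+\tfrac32R_z\\
&\le\tfrac16q_{za}^2+\tfrac32R_z.
\end{align*}
Also $\sum_zq_{za(z)}^2\le\sum_aQ_{aa}=4k(k-1)+o(1)$. Since $c>0.9$, inequality (\ref{gain}) yields
\begin{equation}\label{lower}
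\sum_zR_z\ge\frac23\Big(\frac85-\frac23\Big)k(k-1)-o(1)=\frac{28}{45}k(k-1)-o(1).
\end{equation}

{\bf Step 3:} We count the indices.

Expand $R_z^2$ and use $p_{zb}^4\le p_{za(z)}^2p_{zb}^2$. This gives $R_z^2\le\sum_{b\ne b'}p_{zb}^2p_{zb'}^2$, the sum being over all ordered pairs of distinct indices. Therefore
$$\sum_zR_z^2\le\sum_{b\ne b'}X_{bb'}^2=16k(k-1)+o(1).$$
There are $n-7k$ indices $z$. From (\ref{lower}) and the Cauchy--Schwarz inequality we obtain, as $L\to\infty$,
$$n-7k\ge\frac1{16}\Big(\frac{28}{45}\Big)^2k(k-1)>\frac{k(k-1)}{42}.$$
\end{proofof}

\section{Completely positive matrices}\label{cpsec}

Longer cycles have enough eigenvalues to record every entry of a given matrix.

\medskip
\begin{proofof}{cp}
Here $g\equiv3\pmod4$ and $h\ge4+\binom k2$. Let $S$ consist of the $k$ standard basis vectors at the positions $(a,0)$. Write $C=BB^T$ with $B$ real, and put $E=SB$. Each of the $k$ cycles meets the rest of the graph in at most one vertex, so these are the only odd cycles. Thus the construction applies, with $G=SCS^T$ and $\hat\beta_a=C_{aa}$. For $a\ne b$ and $j\ge1$,
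$$\hat M^0_{ab}=\frac{C_{ab}}{2g},\qquad\hat M^j_{ab}=\diag\Big(\frac{2C_{ab}}{g\lambda_j},0\Big).$$

Let $\Pi\subset\R^3$ be the image of $(\tau_1,\tau_2,\tau_3)$. It is a plane whose equation has three nonzero coefficients. We choose the $\hat\alpha_a$ so that
\begin{enumerate}
\item[(i)] for each $j$, the numbers $\hat\tau_{1j},\ldots,\hat\tau_{kj}$ are distinct,
\item[(ii)] $(\hat\tau_{a1},\hat\tau_{b2},\hat\tau_{b'3})\in\Pi$ only if $a=b=b'$.
\end{enumerate}
This excludes only finitely many affine hyperplanes, because among three indices that are not all equal some index occurs exactly once.

Let $j=1,2,3$ be spread, with $\gamma_{aj}=a$. To each pair $a<b$ assign its own spread index $j=j(a,b)\ge5$, with $\gamma_{bj}=a$ and $\gamma_{lj}=l$ for $l\ne b$. The remaining indices, which include $4$, are fixed. Let $n$ be attainable. In Steps 1--3 we show that $\cpr(C)\le n-gk$.

{\bf Step 1:} We identify the cycles.

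By Lemma \ref{spread}, $\trace M^j_{aa}\to\hat\tau_{\pi_j(a)j}$ for $j=1,2,3$. These three traces form a point of $\Pi$, so $\pi_1=\pi_2=\pi_3$ by (ii). After relabelling, these permutations are the identity. Then $\alpha_a\to\hat\alpha_a$ and $\beta_a\to C_{aa}$. Hence
\begin{equation}\label{pinned}
Q_{aa}\to C_{aa},\qquad\trace M^j_{aa}\to\hat\tau_{aj}\quad(0\le j\le h).
\end{equation}

{\bf Step 2:} We read off the entry $C_{ab}$.

Let $j=j(a,b)$. By Lemma \ref{spread}, (\ref{pinned}) and (i), the permutation $\pi_j$ fixes every index other than $a$ and $b$. So the $2\times2$ compressions $M^\pm(a)$ come from the blocks $a$ and $b$. We have
$$\hat M^-(a)=-aLI,\qquad\hat M^+(a)=aLI+\npmatrix{\hat\tau_{aj}&\xi\\ \xi&\hat\tau_{bj}},\qquad\xi=\frac{2C_{ab}}{g\lambda_j}.$$
Lemma \ref{spread} first gives $M^-(a)=-aLI+o(1)$. Then (\ref{pinned}) shows that $M^+(a)$ and $\hat M^+(a)$ have the same diagonal up to $o(1)$. Their eigenvalues also agree up to $o(1)$, so the off-diagonal entry of $M^+(a)$ has absolute value $|\xi|+o(1)$. Thus $\|M^j_{ab}\|\ge|\xi|-o(1)$, and (\ref{XQ}) gives
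\begin{equation}\label{squeeze}
C_{ab}\le\kappa_jX_{ab}+(1-\kappa_j)Q_{ab}+o(1)\le X_{ab}+o(1).
\end{equation}

{\bf Step 3:} We factor $C$.

The matrices $M^0$ and $\hat M^0$ are cospectral, and by (\ref{pinned}) their diagonals agree up to $o(1)$. Comparing the traces of their squares and using (\ref{X}), we get
$$\sum_{a\ne b}X_{ab}^2=\sum_{a\ne b}C_{ab}^2+o(1).$$
Together with (\ref{squeeze}) this forces $X_{ab}\to C_{ab}$. Since $\kappa_j<1$, a second use of (\ref{squeeze}) gives $Q_{ab}\to C_{ab}$. With (\ref{pinned}) we conclude that
$$\sum_{z=1}^{n-gk}q_zq_z^T\to C,\qquad q_z=(q_{z1},\ldots,q_{zk})^T\ge0.$$
The vectors $q_z$ are bounded, and passing to their limits gives $\cpr(C)\le n-gk$.

{\bf Step 4:} We choose the list.

Suppose that $C$ is completely positive. We may take $B\ge0$ with $\cpr(C)$ columns. For small $\eps$ the matrix (\ref{model}) is then nonnegative, of order $gk+\cpr(C)$. On the other hand, $gk+\cpr(C)-1$ is not attainable.

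Suppose that $C$ is not completely positive. Then no integer is attainable, and in particular $r(r+1)/2$ is not, where $r=(g+1)k$. The lists have at most $r$ elements by (\ref{companion}), so Theorem \ref{JLL} applies.

In both cases $\nu(\sigma(L,\eps))=gk+\cpr(C)$ for some $L$ and all small $\eps$. For such $\eps$, the matrix (\ref{companion}) with $G_0=C$ is nonnegative, of order $(g+1)k$. It is nonsingular when $C$ is, because $S^TK^{-1}S\to-\frac12I$ as $\eps\to0$.

Finally, add a small $s>0$ to the Perron eigenvalue. By Lemma \ref{raise}, the new list is the nonzero spectrum of a positive matrix of order $(g+1)k$. The value of $\nu$ does not increase, since we can add $svv^T$ to a symmetric realization with nonnegative unit Perron vector $v$. For small $s$ it does not decrease, by Lemma \ref{closed} and Theorem \ref{JLL}.
\end{proofof}

\section{Concluding Remarks}

The lists in Theorems \ref{main} and \ref{cp} belong to positive matrices. They therefore satisfy the Boyle--Handelman conditions strictly, and they have the power series positivity of \cite{LLS}. The obstructions found here are due to symmetry alone.

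The quadratic behaviour concerns exact realization. Write a symmetric nonnegative matrix of rank $r$ as $V\Lambda V^T$, with $V^TV=I_r$, and let $0<\delta<1$. By the theorem of Batson, Spielman and Srivastava \cite{BSS}, there is a nonnegative diagonal matrix $D$ with $O(r/\delta^2)$ nonzero entries and $\|V^TD^2V-I\|\le\delta$. Then $DV\Lambda V^TD$ is nonnegative and has the same nonzero eigenvalues up to factors in $[1-\delta,1+\delta]$. So linear order suffices for any fixed relative accuracy.

Two questions are left open. We have not optimized the constant in Theorem \ref{main}, and we do not know whether the largest finite value of $\nu$ is asymptotic to $r^2/2$. Also, $L$ and $\eps$ are obtained by compactness, so we have no bound on the size of the numbers in our lists. In particular, we do not claim that Theorem \ref{cp} is a polynomial time reduction.

\begin{thebibliography}{99}

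\bibitem{BSS} J. Batson, D. A. Spielman and N. Srivastava, Twice-Ramanujan sparsifiers, \emph{SIAM J. Comput.} 41 (2012), 1704--1721.

\bibitem{BS} A. Berman and N. Shaked-Monderer, \emph{Completely Positive Matrices}, World Scientific, 2003.

\bibitem{BC} A. Borobia and R. Canogar, The real nonnegative inverse eigenvalue problem is NP-hard, \emph{Linear Algebra Appl.} 522 (2017), 127--139.

\bibitem{BH} M. Boyle and D. Handelman, The spectra of nonnegative matrices via symbolic dynamics, \emph{Ann. of Math.} (2) 133 (1991), 249--316.

\bibitem{DJL} J. H. Drew, C. R. Johnson and R. Loewy, Completely positive matrices associated with $M$-matrices, \emph{Linear Multilinear Algebra} 37 (1994), 303--310.

\bibitem{J} C. R. Johnson, Row stochastic matrices similar to doubly stochastic matrices, \emph{Linear Multilinear Algebra} 10 (1981), 113--130.

\bibitem{JLL} C. R. Johnson, T. J. Laffey and R. Loewy, The real and the symmetric nonnegative inverse eigenvalue problems are different, \emph{Proc. Amer. Math. Soc.} 124 (1996), 3647--3651.

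\bibitem{JMPP} C. R. Johnson, C. Mariju\'an, P. Paparella and M. Pisonero, The NIEP, arXiv:1703.10992.

\bibitem{L} T. J. Laffey, A constructive version of the Boyle--Handelman theorem on the spectra of nonnegative matrices, \emph{Linear Algebra Appl.} 436 (2012), 1701--1709.

\bibitem{LLS} T. J. Laffey, R. Loewy and H. \v Smigoc, Power series with positive coefficients arising from the characteristic polynomials of positive matrices, \emph{Math. Ann.} 364 (2016), 687--707.

\bibitem{LS1} T. J. Laffey and H. \v Smigoc, Construction of nonnegative symmetric matrices with given spectrum, \emph{Linear Algebra Appl.} 421 (2007), 97--109.

\bibitem{LS2} T. J. Laffey and H. \v Smigoc, Diagonal realizability in the nonnegative inverse eigenvalue problem, arXiv:1805.06707.

\end{thebibliography}
\end{document}
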